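# Extending Algorithms under Approximate Differential Privacy: Saturated Release and Optimal Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether a mechanism that is private on a subset of datasets can be made private everywhere without being changed on that subset. For pure differential privacy, Borgs, Chayes, Smith and Zadik showed that doubling $\epsilon$ always suffices. We settle the question for approximate differential privacy. The smallest $\epsilon'$ for which every $(\epsilon,\delta)$-private mechanism on a subset has an $(\epsilon',\delta')$-private extension is of order
$$\epsilon+\sqrt{\epsilon}\,\frac{\log(1/\delta')}{\sqrt{\log(1/\delta)}},$$
provided that $\epsilon\le1$, $\delta\le\delta'^2$, and $\delta'$ is polynomially small in $\epsilon$. In particular, the direct analogue of the pure extension theorem is false: keeping $\delta'$ polynomial in $\delta$ forces $\epsilon'\gtrsim\sqrt{\epsilon\log(1/\delta)}$. The upper bound combines a saturated propose-test-release rule with a layered replacement for McShane's formula. The lower bound uses subsampled randomized response on an error-correcting code. The same construction shows that zero-concentrated differential privacy has no extension theorem, whatever loss in the privacy parameter is allowed.

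## 1 Introduction

Many statistical procedures are insensitive to individual records only when the data are well behaved. Examples include networks with bounded degrees, designs with a well-conditioned Gram matrix, and samples with enough mass near their median. Differential privacy (DP), introduced by Dwork et al. (2006), must hold at every input. Much of the work in designing a private procedure therefore concerns inputs that the statistical model almost never produces.

Under pure DP this work can be done once and for all. Borgs et al. (2018a,b) proved that every $\epsilon$-DP mechanism on a subset of datasets extends to a $2\epsilon$-DP mechanism on all datasets. Their proof takes a pointwise infimum of densities, and it breaks down as soon as $\delta>0$. Each density may then vanish on its own set of mass $\delta$, so the infimum can be identically zero. To our knowledge, it has remained open whether $(\epsilon,\delta)$-DP admits a comparable theorem. This paper answers the question and determines the cost of extension up to universal constants.

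### 1.1 Private extension

Let the datasets be the vertices of a connected graph $\mathcal D$, with neighbors written $z\sim z'$ and path distance $d$. This covers record replacement as well as edge and node adjacency for networks. A mechanism on a nonempty set $\mathcal T\subset\mathcal D$ is a family $P=(P_a)_{a\in\mathcal T}$ of probability measures on a measurable space $\Omega$.

**Definition 1 (Privacy on a subset).** The mechanism $P$ is $(\epsilon,\delta)$-DP on $\mathcal T$ if, for all $a,b\in\mathcal T$ and all events $E$,
$$P_a(E)\le e^{\epsilon d(a,b)}P_b(E)+\delta\,\frac{e^{\epsilon d(a,b)}-1}{e^\epsilon-1}.\tag{1}$$
A mechanism $M$ on $\mathcal D$ is an *extension* of $P$ if $M_a=P_a$ for every $a\in\mathcal T$.

Inequality (1) is group privacy. It is equivalent to ordinary $(\epsilon,\delta)$-DP when $\mathcal T=\mathcal D$, and it holds for every restriction of an $(\epsilon,\delta)$-DP mechanism. If a random dataset lies in $\mathcal T$ with high probability, an extension inherits the high-probability guarantees of $P$.

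Define the *cost of extension* $\mathcal E(\epsilon,\delta,\delta')$ as the infimum of all $\epsilon'$ with the following property: for every $\mathcal D$, $\mathcal T$ and $\Omega$, every $(\epsilon,\delta)$-DP mechanism on $\mathcal T$ has an $(\epsilon',\delta')$-DP extension. The theorem of Borgs et al. states that $\mathcal E(\epsilon,0,0)\le2\epsilon$.

### 1.2 Main contributions

Throughout, we write
$$L=\log(1/\delta),\qquad \ell=\log(1/\delta'),\qquad \epsilon_*=\sqrt{\epsilon}\,\ell/\sqrt L .$$

**(a) An extension theorem for approximate privacy.** We prove that $\mathcal E\le80(\epsilon+\epsilon_*)$ in the parameter range of the abstract. The bound is free of the number of records, the size of $\mathcal T$, and the size of the output space. The mechanism is first extended to a neighborhood of $\mathcal T$ and then released through a saturated propose-test-release (PTR) rule. Saturation leaves the mechanism exactly unchanged on $\mathcal T$.

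**(b) A matching $\delta$-dependent lower bound.** We prove that $\mathcal E\ge(\epsilon+\epsilon_*)/40$, already for datasets of $n$ bits with $\delta'\le n^{-2}$. Hence no theorem can give both $\epsilon'=O(\epsilon)$ and $\delta'=\delta^{\Omega(1)}$. A constant-factor loss in $\epsilon$ is possible precisely when $\log(1/\delta')\lesssim\sqrt{\epsilon\log(1/\delta)}$.

**(c) Impossibility for concentrated privacy.** For all $\rho,\rho'>0$, some mechanism is $\rho$-zero-concentrated DP on a subset and has no $\rho'$-zero-concentrated DP extension.

### 1.3 Related work

Lipschitz extensions were brought into differential privacy by Blocki et al. (2013) and Kasiviswanathan et al. (2013). These papers also project inputs onto a set of regular datasets, which is the origin of the anchors used below. Real-valued statistics always extend by the formula of McShane (1934). Vector-valued ones need not extend without loss (Johnson and Lindenstrauss, 1984; Raskhodnikova and Smith, 2016). Such obstructions concern a statistic and do not constrain arbitrary mechanisms, as the theorem of Borgs et al. illustrates. That theorem has been used for graphon estimation (Borgs et al., 2018a) and median estimation (Tzamos et al., 2020).

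For $\delta>0$, D'Oliveira et al. (2021) extend mechanisms with two possible outputs from boundary datasets. Several general transformations turn conditional privacy into worst-case privacy, including PTR (Dwork and Lei, 2009), FriendlyCore (Tsfadia et al., 2022), and the reduction of Ghazi et al. (2023). They start from a mechanism that is already defined and stable on suitable modifications of the input. In Definition 1 the mechanism is given only on $\mathcal T$, which may contain no two neighboring datasets.

Our starting point is the Saturated PTR mechanism of Gu and Cai (2026), developed for sparse support recovery. It releases a discrete selector with probability one when a 1-Lipschitz stability certificate reaches a finite threshold. Gu and Cai also combine certificates by a pointwise maximum, which avoids privacy composition. We use both ideas, with a randomized mechanism in place of the selector. Their release probabilities go back to Awan and Slavković (2018) and Desfontaines et al. (2022), and a saturating rule also appears in Wang and Shen (2026).

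Two further tools have precedents. The reduction to weighted averages in Lemma 1 follows the duality approach to Lipschitz extension of Ball (1992). The coordinate-flipping argument in our lower bound is close to one-run privacy auditing (Steinke et al., 2023; Mahloujifar et al., 2025).

### Organization

Section 2 adapts saturated release to the extension problem. Section 3 constructs the layered extension and gives its privacy guarantee. Section 4 establishes the lower bound and treats concentrated privacy. Section 5 concludes with a discussion. All proofs are in the supplementary material that follows.

### Notations

For finite measures $\mu$ and $\nu$, write $\mu\preceq_\xi\nu$ if $\mu(E)\le\nu(E)+\xi$ for all events $E$. Equivalently, $(\mu-\nu)_+$ has mass at most $\xi$. Minima and maxima of finitely many measures are taken pointwise on densities. Let $\Delta(z)=\min_{a\in\mathcal T}d(z,a)$. Fix a nearest point $a(z)\in\mathcal T$, called the *anchor* of $z$, and put $G_z=P_{a(z)}$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants. When $\mathcal D$ is uncountable, we make no claim about measurability in $z$.

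## 2 Saturated PTR for local extensions

Section 2.1 reduces the problem to a neighborhood of $\mathcal T$. Section 2.2 applies the reduction to the anchor mechanism.

### 2.1 Local extensions and saturated release

**Definition 2 (Local extension).** A $(\lambda,\xi)$-*local extension of radius* $r$ is a family of probability measures $N_z$, indexed by the datasets with $\Delta(z)<r$, such that $N_a=P_a$ on $\mathcal T$ and $N_z\preceq_\xi e^\lambda N_{z'}$ for all neighbors $z,z'$ in the index set.

The score $\Gamma(z)=\max\{r-\Delta(z),0\}$ is 1-Lipschitz, and a positive value certifies that $z$ lies where $N$ is private. It plays the part of the stability certificate in Gu and Cai (2026).

Given $\kappa>0$ and $\eta\in(0,1/2)$, set
$$r=2\lceil\kappa^{-1}\log(1/\eta)\rceil+2.\tag{2}$$
Let $F$ be the standard Laplace distribution function. Define $q_0=0$, $q_r=1$, and $q_j=F(\kappa(j-r/2))$ for $0<j<r$. This closed form stands in for the pointwise optimal recurrence of Gu and Cai and is sufficient here.

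> **Algorithm 1 (Saturated release).**
> *Input:* a dataset $z$; parameters $\kappa,\eta$; a local extension $N$ of radius (2); a fixed output $\omega_0$.
> 1. Compute $\Gamma(z)$.
> 2. With probability $q_{\Gamma(z)}$, return a draw from $N_z$. Otherwise return $\omega_0$.

**Theorem 1 (Privacy of saturated release).** *If $N$ is a $(\lambda,\xi)$-local extension, then Algorithm 1 is a $(\kappa+\lambda,\,2\eta+\xi)$-DP extension of $P$.*

### 2.2 The anchor mechanism

Neighbors within distance $r$ of $\mathcal T$ have anchors within about $2r$ of each other. Hence $N_z=G_z$ is a local extension with $\lambda=2r\epsilon$. Balancing this against $\kappa$ gives a simple explicit extension.

**Corollary 1.** *Let $0<\epsilon\le1$ and $0<\delta\le1/e$. Every $(\epsilon,\delta)$-DP mechanism on $\mathcal T$ has an $(\epsilon',\delta')$-DP extension with*
$$\epsilon'=13\sqrt{\epsilon L},\qquad \delta'=14\sqrt{L/\epsilon}\;e^{12\sqrt{\epsilon L}}\,\delta .$$

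For fixed $\epsilon$, this gives $\delta'=\delta^{1-o(1)}$ as $\delta\to0$. Section 4 shows that the order of $\epsilon'$ is then optimal. However, the anchor mechanism gains nothing when $\delta$ is far smaller than the target $\delta'$, and so it does not recover the pure case.

## 3 Layered extension: construction and guarantees

McShane's formula suggests replacing $G_z$ by $\inf_y e^{\lambda d(z,y)}G_y$. Section 3.1 gives a substitute for the infimum that tolerates exceptional sets. Section 3.2 iterates it a limited number of times, and Section 3.3 states the resulting guarantee.

### 3.1 An approximate infimum

**Lemma 1 (Sandwich lemma).** *Let $\mathcal V$ and $\mathcal U$ be arbitrary families of finite measures such that $V\preceq_\gamma U$ for all $V\in\mathcal V$ and $U\in\mathcal U$. Let $R\in\mathcal U$ have mass at most one, and let $\theta\in(0,1)$. Then there is a measure $Q\le R$ such that*
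$$V\preceq_{2\gamma/\theta}Q\preceq_\theta U\qquad\text{for all }V\in\mathcal V,\ U\in\mathcal U .$$

The errors do not depend on the sizes of the families, so no union bound over neighbors is needed. Each application multiplies the lower error by $2/\theta$. With $\theta$ polynomial in $\delta'$, we can therefore afford about $L/\ell$ applications.

### 3.2 Combining the layers

Fix $\theta\in(0,1)$, and put $\gamma_t=(2/\theta)^t\delta/\epsilon$.

**Lemma 2 (Layers).** *Let $P$ be $(\epsilon,\delta)$-DP on $\mathcal T$. There are measures $h_t(z)$ of mass at most one, for $t\ge0$ and $z\in\mathcal D$, with $h_0(z)=G_z$ and*
$$h_{t+1}(z)\preceq_\theta h_t(z')\qquad\text{for all } z'\sim z,\tag{3}$$
$$e^{-2\epsilon\{d(a,z)+t\}}P_a\preceq_{\gamma_t}h_t(z)\qquad\text{for all } a\in\mathcal T.\tag{4}$$

The layer $h_t(z)$ behaves like the infimum of $G$ over a ball of radius $t$. It is not canonical and need not be private by itself. By (3), however, moving to a neighbor only shifts the layer index. A pointwise minimum over the layers is therefore stable.

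> **Algorithm 2 (Layered extension).**
> *Input:* a dataset $z$; parameters $\kappa,\eta,\theta$; an integer $k\ge0$.
> 1. Take $r$ from (2) and set $\lambda=2\epsilon\{1+r/(k+1)\}$.
> 2. Form $Q_z=\min_{0\le t\le k}e^{\lambda t}h_t(z)$ and $\widetilde Q_z=\max\{Q_z,\,e^{-2\epsilon\Delta(z)}G_z\}$.
> 3. Normalize $\widetilde Q_z$ to a probability measure $N_z$.
> 4. Release through Algorithm 1.

The slope $\lambda$ is just large enough to make the last layer harmless. For $k=0$ we recover the anchor mechanism.

**Theorem 2 (Privacy of the layered extension).** *Let $\epsilon,\delta>0$, and let $P$ be $(\epsilon,\delta)$-DP on $\mathcal T$. Algorithm 2 is an extension of $P$ and is differentially private with parameters*
$$\kappa+4\epsilon\Big(1+\frac r{k+1}\Big)\qquad\text{and}\qquad 2\eta+2(k+2)e^{6\epsilon(r+k+1)}(\theta+\gamma_k).$$

### 3.3 The extension guarantee

**Theorem 3 (Upper bound).** *There is a universal constant $C_0$ such that, if $0<\epsilon\le1$, $0<\delta'\le(\epsilon/2)^{C_0}$ and $0<\delta\le\delta'^2$, then*
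$$\mathcal E(\epsilon,\delta,\delta')\le80(\epsilon+\epsilon_*).$$

## 4 The cost of extension

Section 4.1 shows that Theorem 3 is sharp and describes its regimes. Section 4.2 contrasts approximate with concentrated privacy.

### 4.1 Lower bound and $\delta$-dependent phase transition

Let $\mathcal D=\{0,1\}^n$ with Hamming distance. Given $\ell$, $\beta>0$ and an integer $m\ge1$, set
$$n=\lfloor e^{\ell/2}\rfloor,\qquad p=e^{-\ell/4}.$$
Let $\mathcal T$ be a maximal subset of $\mathcal D$ whose pairwise distances are at least $m$. On input $a\in\mathcal T$, the mechanism $P$ treats the coordinates independently. With probability $1-p$ it outputs $*$. Otherwise it reports $a_i$ with probability $e^\beta/(1+e^\beta)$ and $1-a_i$ with the remaining probability.

Two codewords rarely have many of their differing coordinates reported. Hence $P$ can be private on $\mathcal T$ with $\epsilon$ much smaller than $\beta$. Yet every dataset is close to a codeword, and this forces any extension to pay a constant fraction of $\beta$.

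**Proposition 1.** *Let $\ell$ exceed a sufficiently large universal constant. Suppose that*
$$e^{-\ell/100}\le\beta\le\ell/100,\qquad m\le e^{\ell/100},\qquad \beta m\le\ell/2.\tag{5}$$
*Then no $(\beta/4,e^{-\ell})$-DP mechanism $M$ on $\{0,1\}^n$ satisfies $\mathrm{TV}(M_a,P_a)\le1/2$ for all $a\in\mathcal T$.*

**Theorem 4 (Lower bound).** *There is a universal constant $C_0$ such that, if $0<\epsilon\le1$ and $0<\delta\le\delta'\le(\epsilon/2)^{C_0}$, then*
$$\mathcal E(\epsilon,\delta,\delta')\ge(\epsilon+\epsilon_*)/40.$$

The hard instances satisfy (1) even when its additive term is replaced by $\delta$ at every distance. When $\epsilon_*\ge\epsilon$, the bound also applies to extensions that match $P$ only within total variation $1/2$.

**Corollary 2 (Optimality of the layered extension).** *For $0<\epsilon\le1$, $0<\delta'\le(\epsilon/2)^{C_0}$ and $0<\delta\le\delta'^2$, with $C_0$ as in Theorems 3 and 4,*
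$$\mathcal E(\epsilon,\delta,\delta')\asymp\begin{cases}\sqrt\epsilon\,\ell/\sqrt L,&\text{if }2\ell\le L\le\ell^2/\epsilon,\\[2pt] \epsilon,&\text{if }L\ge\ell^2/\epsilon .\end{cases}$$

When $\delta'$ is a fixed power of $\delta$, the cost is of order $\sqrt{\epsilon\log(1/\delta)}$, and Corollary 1 already attains it. As $\delta$ decreases with $\delta'$ fixed, more layers become affordable and the cost falls. Once $\log(1/\delta)\ge\ell^2/\epsilon$, the mechanism is effectively pure for the purpose of extension.

### 4.2 Approximate versus concentrated privacy

Let $D_\alpha$ denote the Rényi divergence. We call $P$ $\rho$-zCDP on $\mathcal T$ if
$$D_\alpha(P_a\|P_b)\le\alpha\rho\,d(a,b)^2\qquad\text{for all }\alpha>1\text{ and }a,b\in\mathcal T.$$
This is the group-privacy form of zero-concentrated DP (Bun and Steinke, 2016).

**Theorem 5.** *For all $\rho,\rho'>0$, there are $n$, a set $\mathcal T\subset\{0,1\}^n$, and a $\rho$-zCDP mechanism on $\mathcal T$ that has no $\rho'$-zCDP extension.*

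Concentrated privacy lies between pure and approximate privacy in strength, but it is the only one of the three without an extension theorem. Its guarantee covers every $\delta'$ at once, and the hard instance can be placed at an arbitrarily small $\delta'$.

## 5 Discussion

The cost of extension reflects two competing requirements. A saturated release rule with budget $\kappa$ needs a neighborhood of radius about $\ell/\kappa$ around $\mathcal T$. Within that neighborhood, a change of anchor costs about $\epsilon\ell/\kappa$, and this cost can be spread over at most about $L/\ell$ steps. Balancing the two gives $\epsilon_*$, and Theorem 4 shows that no other method does better in general.

Our results have three limitations. First, like the pure extension theorem, they make no claim of computational efficiency. Second, the matching bounds require $\epsilon\le1$ and $\delta'$ polynomially small in $\epsilon$, although Theorem 2 holds without these restrictions. Third, the hard instances have about $\delta'^{-1/2}$ records. Better extensions may exist when $\delta'$ is superpolynomially small in a prescribed sample size, or when $\mathcal T$ has additional structure.

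## Supplementary material

We use three elementary properties of $\preceq$.

- If $\mu\preceq_\xi\nu\preceq_{\xi'}\pi$, then $\mu\preceq_{\xi+\xi'}\pi$.
- If $\mu\preceq_\xi\nu$ and $c>0$, then $c\mu\preceq_{c\xi}c\nu$.
- If $\mu\preceq_{\xi_t}\nu_t$ for finitely many $t$, then $\mu\preceq_{\sum_t\xi_t}\min_t\nu_t$. This follows from $(x-\min_ty_t)_+\le\sum_t(x-y_t)_+$.

### S1 Proofs for Section 2

**Proof of Theorem 1.** On $\mathcal T$ we have $\Gamma=r$ and $q_r=1$, so the algorithm is an extension.

The Laplace distribution function satisfies $F(x+\kappa)\le e^\kappa F(x)$ and $1-F(x)\le e^\kappa\{1-F(x+\kappa)\}$. By (2), $q_1=1-q_{r-1}\le\eta$. Fix $z\sim z'$ and write $q=q_{\Gamma(z)}$ and $q'=q_{\Gamma(z')}$. Since $\Gamma$ is 1-Lipschitz and $(q_j)$ is nondecreasing,
$$q\le e^\kappa q'+\eta,\qquad 1-q\le e^\kappa(1-q')+\eta .$$
Let $M$ denote the algorithm, and put $c=\min\{q,e^\kappa q'\}\le1$. For every event $E$,
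$$M_z(E)\le cN_z(E)+e^\kappa(1-q')\mathbb I\{\omega_0\in E\}+2\eta,$$
where the first term is absent if $c=0$. If $c>0$, then $\Delta(z)<r$ and $\Delta(z')<r$, so $cN_z(E)\le e^{\kappa+\lambda}q'N_{z'}(E)+\xi$. In both cases, $M_z(E)\le e^{\kappa+\lambda}M_{z'}(E)+2\eta+\xi$. ∎

**Proof of Corollary 1.** Take $\eta=\delta$ and $\kappa=\sqrt{\epsilon L}$. Since $L/\epsilon\ge1$, we have $r\le6\sqrt{L/\epsilon}$. If $z\sim z'$ and $\Delta(z),\Delta(z')<r$, then $d(a(z),a(z'))<2r$. By (1), $G$ is a $(2r\epsilon,\,2r\delta e^{2r\epsilon})$-local extension. Now apply Theorem 1. ∎

### S2 Proofs for Section 3

**Proof of Lemma 1.** Let $\mathcal K=\{f\in L^2(R):0\le f\le1\}$, which is convex and weakly compact. We seek $Q=fR$ with $f\in\mathcal K$. The requirements are that the functions
$$\phi_U(f)=\sup_E\Big\{\int_Ef\,dR-U(E)\Big\}-\theta,\qquad \psi_V(f)=\sup_E\Big\{V(E)-\int_Ef\,dR\Big\}-\frac{2\gamma}\theta$$
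all be nonpositive. Each is a supremum of weakly continuous affine functions, so it is convex and weakly lower semicontinuous.

By compactness, it suffices to satisfy finitely many requirements. By the minimax theorem (Sion, 1958), it then suffices to make any given convex combination of these finitely many functions nonpositive. We prove a stronger claim. For any $U_1,\dots,U_J\in\mathcal U$ and any probability vector $w$, some $f\in\mathcal K$ satisfies
$$\sum_iw_i\phi_{U_i}(f)\le0\qquad\text{and}\qquad\psi_V(f)\le0\ \text{ for all }V\in\mathcal V.$$

Let $u_i$ and $u_0$ be the densities of $U_i$ and $R$ with respect to a common dominating measure. Define the pointwise $\theta$-quantile
$$g(\omega)=\min\Big\{x:\sum_{i\ge1:\,u_i(\omega)\le x}w_i\ge\theta\Big\},$$
and let $Q$ have density $\min\{u_0,g\}$. Then $Q=fR$ for some $f\in\mathcal K$.

The indices with $u_i<g$ have total weight less than $\theta$. Therefore
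$$\sum_iw_i(\min\{u_0,g\}-u_i)_+\le\theta u_0 .$$
Integrating gives $\sum_iw_i\phi_{U_i}(f)\le0$.

Now let $V\in\mathcal V$ have density $v$, enlarging the dominating measure if necessary. This does not change $Q$. The indices with $u_i\le g$ have total weight at least $\theta$. Therefore
$$(v-\min\{u_0,g\})_+\le(v-u_0)_++(v-g)_+\le(v-u_0)_++\frac1\theta\sum_iw_i(v-u_i)_+ .$$
The right side integrates to at most $\gamma+\gamma/\theta\le2\gamma/\theta$, so $\psi_V(f)\le0$. ∎

**Proof of Lemma 2.** Dividing (1) by $e^{\epsilon d(a,b)}$ gives $e^{-\epsilon d(a,b)}P_a\preceq_{\delta/\epsilon}P_b$. For $a\in\mathcal T$ and any $z$,
$$d(a,a(z))\le d(a,z)+\Delta(z)\le2d(a,z).$$
These two facts prove (4) for $t=0$.

Suppose that layer $t$ has been constructed. For each $z$, let
$$R=h_t(z),\qquad \mathcal U=\{h_t(z'):d(z,z')\le1\},\qquad \mathcal V=\{e^{-2\epsilon\{d(a,z)+t+1\}}P_a:a\in\mathcal T\}.$$
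Since $d(a,z')\le d(a,z)+1$, inequality (4) shows that $V\preceq_{\gamma_t}U$ for all $V\in\mathcal V$ and $U\in\mathcal U$. Let $h_{t+1}(z)$ be the measure given by Lemma 1. It has mass at most one, and it satisfies (3), as well as (4) at level $t+1$. ∎

**Proof of Theorem 2.** Put $A=\lambda(k+1)=2\epsilon(r+k+1)$. Fix neighbors $z,z'$ with $\Delta(z),\Delta(z')<r$.

*Step 1: stability of the minimum.* For $0\le t<k$, inequality (3) gives
$$Q_z\le e^{\lambda(t+1)}h_{t+1}(z)\preceq_{e^A\theta}e^{\lambda(t+1)}h_t(z').$$
For $t=k$, apply (4) at $z'$ with $a=a(z)$. Since $d(a(z),z')\le r+1$, we obtain $e^{-A}G_z\preceq_{\gamma_k}h_k(z')$. Hence
$$Q_z\le G_z\preceq_{e^A\gamma_k}e^{\lambda(k+1)}h_k(z').$$
The minimum of the right sides over $0\le t\le k$ is $e^\lambda Q_{z'}$. Thus
$$Q_z\preceq_{e^A(k\theta+\gamma_k)}e^\lambda Q_{z'}.\tag{6}$$

*Step 2: retention of mass.* Apply (4) at $z$ with $a=a(z)$, and multiply by $e^{2\epsilon t}$. Since $\lambda\ge2\epsilon$ and $\gamma_t\le\gamma_k$,
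$$e^{-2\epsilon\Delta(z)}G_z\preceq_{e^A\gamma_k}e^{\lambda t}h_t(z),\qquad 0\le t\le k.$$
Taking the minimum over $t$ shows that $\widetilde Q_z\preceq_{(k+1)e^A\gamma_k}Q_z$. Together with (6) and $Q_{z'}\le\widetilde Q_{z'}$, this gives
$$\widetilde Q_z\preceq_\zeta e^\lambda\widetilde Q_{z'},\qquad \zeta=(k+2)e^A(\theta+\gamma_k).\tag{7}$$
By construction, $e^{-2\epsilon\Delta(z)}G_z\le\widetilde Q_z\le G_z$. Hence $\widetilde Q_a=P_a$ on $\mathcal T$, and the mass $m_z$ of $\widetilde Q_z$ is at least $e^{-A}$.

*Step 3: normalization.* Exchanging $z$ and $z'$ in (7) gives $m_{z'}\le e^\lambda m_z+\zeta$. For every event $E$,
$$N_z(E)\le\frac{e^\lambda m_{z'}N_{z'}(E)+\zeta}{m_z}\le e^{2\lambda}N_{z'}(E)+\frac{(e^\lambda+1)\zeta}{m_z}\le e^{2\lambda}N_{z'}(E)+2e^{2A}\zeta .$$
So $N$ is a $(2\lambda,2e^{2A}\zeta)$-local extension of radius $r$. Theorem 1 completes the proof. ∎

**Proof of Theorem 3.** The hypothesis gives $\ell\ge C_0\log(2/\epsilon)$. For large $C_0$, the number $\ell$ is large, and each fixed polynomial in $\ell$ and $1/\epsilon$ that appears in this proof or the proof of Theorem 4 is at most $e^{\ell/100}$. Choose
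$$\kappa=72(\epsilon+\epsilon_*),\qquad \eta=\delta'/4,\qquad \theta=2e^{-2\ell},\qquad k+1=\min\{r,\lfloor L/(2\ell)\rfloor\}.$$
Here $k\ge0$ because $L\ge2\ell$. Since $\kappa\le72(1+\sqrt\ell)$, equation (2) gives $r\le2(\ell+2)/\kappa+4\le3\ell/\kappa$.

Consider the second parameter in Theorem 2. We have
$$6\epsilon(r+k+1)\le12\epsilon r\le\ell/2,\qquad \gamma_k=e^{2\ell k-L}/\epsilon\le e^{-2\ell}/\epsilon,\qquad k+2\le2r\le\ell/\epsilon.$$
That parameter is therefore at most $\delta'/2+6\ell\epsilon^{-2}e^{-3\ell/2}\le\delta'$.

Now consider the first parameter. If $k+1=r$, it equals $\kappa+8\epsilon$. Otherwise $k+1\ge L/(4\ell)$, and
$$\frac{4\epsilon r}{k+1}\le\frac{48\epsilon\ell^2}{\kappa L}=\frac{48\epsilon_*^2}\kappa\le\epsilon_* .$$
In both cases it is at most $80(\epsilon+\epsilon_*)$. ∎

### S3 Proofs for Section 4

**Proof of Proposition 1.** Suppose that such an $M$ exists, and write $\delta'=e^{-\ell}$. Any outputs outside $\{0,1,*\}^n$ may be mapped to $(*,\dots,*)$, which preserves both hypotheses. For a dataset $z$ and an output $\omega$, define
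$$W=\#\{i:\omega_i=z_i\},\qquad W'=\#\{i:\omega_i=1-z_i\},\qquad T(z,\omega)=W-e^{\beta/2}W'.$$
Flipping one bit of $z$ changes $T$ by at most $b=1+e^{\beta/2}\le2e^{\ell/200}$. Let $Z$ be uniform on $\{0,1\}^n$ and $\omega\sim M_Z$. We derive incompatible bounds on the upper tail of $T=T(Z,\omega)$.

*Step 1: agreement on the code forces a large tail.* For $a\in\mathcal T$ and $\omega\sim P_a$, the variable $T(a,\omega)$ is a sum of $n$ independent terms, each with second moment at most $2p$. Its mean is
$$\mu=np\,\frac{e^\beta}{1+e^\beta}\,(1-e^{-\beta/2})\ge\frac{np\,e^{-\ell/100}}8\ge\frac{e^{0.24\ell}}{16}.$$
Let $E_a=\{\omega:T(a,\omega)\ge\mu/2\}$. For large $\ell$, Chebyshev's inequality gives $P_a(E_a)\ge1-8np/\mu^2\ge3/4$. Hence $M_a(E_a)\ge1/4$.

By maximality of $\mathcal T$, every $z$ is within distance $m$ of some $a\in\mathcal T$. By (5), $mb\le\mu/4$ for large $\ell$, so $T(z,\omega)\ge u:=\mu/4$ on $E_a$. Group privacy and (5) give
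$$M_z(E_a)\ge\tfrac14e^{-\beta m/4}-m\delta'\ge\tfrac18e^{-\ell/8}.$$
Averaging over $z$,
$$\mathbb P(T\ge u)\ge\tfrac18e^{-\ell/8}.\tag{8}$$

*Step 2: privacy forces a small tail.* Let $s=\beta/(4b)$ and $\varphi(x)=\min\{1,e^{s(x-u)}\}$. Then $\varphi(x+b)\le e^{\beta/4}\varphi(x)$.

Write $z^i$ for $z$ with bit $i$ flipped. If $\omega_i=z_i$, then $T(z,\omega)=T(z^i,\omega)+b$. The DP inequality extends from events to $[0,1]$-valued functions of $\omega$, so
$$\mathbb E_{M_z}\big[\mathbb I\{\omega_i=z_i\}\varphi(T(z,\omega))\big]\le e^{\beta/2}\,\mathbb E_{M_{z^i}}\big[\mathbb I\{\omega_i=1-(z^i)_i\}\varphi(T(z^i,\omega))\big]+\delta' .$$
Average over $z$, noting that $z^i$ is also uniform, and sum over $i$. The result is
$$\mathbb E[W\varphi(T)]\le e^{\beta/2}\mathbb E[W'\varphi(T)]+n\delta',\qquad\text{that is,}\qquad \mathbb E[T\varphi(T)]\le n\delta'.$$
For $x<0$ we have $|x|\varphi(x)\le|x|e^{-s|x|}\le1/s$, and for $x\ge u$ we have $\varphi(x)=1$. Therefore $u\,\mathbb P(T\ge u)\le n\delta'+1/s$.

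The bounds on $\mu$, $b$ and $\beta$ give $n\delta'/u\le32e^{-0.74\ell}$ and $su\ge e^{0.225\ell}/512$. Thus
$$\mathbb P(T\ge u)\le32e^{-0.74\ell}+512e^{-0.225\ell},$$
which contradicts (8) for large $\ell$. ∎

**Proof of Theorem 4.** First let $\mathcal D=\mathcal T=\{0,1\}$, and let $P$ be randomized response with parameter $\epsilon$. If $P$ is $(\epsilon',\delta')$-DP, then $e^{\epsilon'}\ge e^\epsilon-(1+e^\epsilon)\delta'$. Since $\delta'\le\epsilon/8$, this forces $\epsilon'\ge\epsilon/2$. The theorem follows when $\epsilon_*\le\epsilon$.

Now suppose that $\epsilon_*\ge\epsilon$. Use the construction of Section 4.1 with
$$\beta=\epsilon_*/5,\qquad m=\big\lceil\sqrt{L/\epsilon}\,\big\rceil=\lceil\ell/\epsilon_*\rceil\le2\ell/\epsilon_* .$$
Since $L\ge\ell$, we have $\epsilon/5\le\beta\le\sqrt\ell/5$. Also $m\le2\ell/\epsilon$ and $\beta m\le2\ell/5$. Hence (5) holds for large $C_0$.

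It remains to check privacy on $\mathcal T$. Let $a,a'\in\mathcal T$ be at distance $j\ge m$. Let $X$ count the coordinates where $a$ and $a'$ differ and the output is not $*$. The likelihood ratio of $P_a$ to $P_{a'}$ is at most $e^{\beta X}$, and $X\sim\mathrm{Bin}(j,p)$ under $P_a$. With $t=\epsilon j/\beta$,
$$P_a(E)\le e^{\epsilon j}P_{a'}(E)+\mathbb P(X\ge t).$$
We have $t\ge\epsilon m/\beta\ge5L/\ell$ and $ep\beta/\epsilon\le e^{-\ell/5}$. The Chernoff bound gives
$$\mathbb P(X\ge t)\le(ejp/t)^t=(ep\beta/\epsilon)^t\le e^{-L}=\delta .$$
So $P$ is $(\epsilon,\delta)$-DP on $\mathcal T$. By Proposition 1, it has no $(\epsilon_*/20,\delta')$-DP extension. Finally, $\epsilon_*/20\ge(\epsilon+\epsilon_*)/40$. ∎

**Proof of Corollary 2.** Combine Theorems 3 and 4, noting that $\epsilon_*\ge\epsilon$ if and only if $L\le\ell^2/\epsilon$. ∎

**Proof of Theorem 5.** Use the construction of Section 4.1 with $m=\lceil1152\rho'/\rho\rceil$ and $\beta=12\sqrt{\rho'\ell}$. For all sufficiently large $\ell$, condition (5) holds. Moreover, $\beta^2/(\rho m)\le\ell/8$.

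Let $c_\alpha$ be the Rényi divergence between the two output laws of a single coordinate. Their likelihood ratio equals one at $*$ and is at most $e^\beta$ elsewhere. Hence
$$c_\alpha\le\min\Big\{\beta,\ \frac{p(e^{(\alpha-1)\beta}-1)}{\alpha-1}\Big\}\le\min\{\beta,\ p\beta e^{(\alpha-1)\beta}\}.$$
If $\alpha\ge\beta/(\rho m)$, then $c_\alpha\le\beta\le\alpha\rho m$. Otherwise $(\alpha-1)\beta\le\ell/8$, and $c_\alpha\le\beta e^{-\ell/8}\le\alpha\rho m$ for large $\ell$.

For codewords at distance $j\ge m$, additivity of the Rényi divergence gives $D_\alpha\le jc_\alpha\le\alpha\rho j^2$. Thus $P$ is $\rho$-zCDP on $\mathcal T$.

Every $\rho'$-zCDP mechanism is $(\rho'+2\sqrt{\rho'\ell},\,e^{-\ell})$-DP (Bun and Steinke, 2016, Proposition 1.3). For $\ell\ge\rho'$, the first parameter is at most $3\sqrt{\rho'\ell}=\beta/4$. Proposition 1 therefore rules out a $\rho'$-zCDP extension. ∎

## References

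Awan, J. and Slavković, A. (2018). Differentially private uniformly most powerful tests for binomial data. *NeurIPS*.

Ball, K. (1992). Markov chains, Riesz transforms and Lipschitz maps. *Geometric and Functional Analysis*, 2:137–172.

Blocki, J., Blum, A., Datta, A., and Sheffet, O. (2013). Differentially private data analysis of social networks via restricted sensitivity. *ITCS*.

Borgs, C., Chayes, J., Smith, A., and Zadik, I. (2018a). Revealing network structure, confidentially: Improved rates for node-private graphon estimation. *FOCS*.

Borgs, C., Chayes, J., Smith, A., and Zadik, I. (2018b). Private algorithms can always be extended. arXiv:1810.12518.

Bun, M. and Steinke, T. (2016). Concentrated differential privacy: Simplifications, extensions, and lower bounds. *TCC*.

Desfontaines, D., Voss, J., Gipson, B., and Mandayam, C. (2022). Differentially private partition selection. *Proceedings on Privacy Enhancing Technologies*, 2022(1):339–352.

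D'Oliveira, R. G. L., Médard, M., and Sadeghi, P. (2021). Differential privacy for binary functions via randomized graph colorings. *ISIT*.

Dwork, C. and Lei, J. (2009). Differential privacy and robust statistics. *STOC*.

Dwork, C., McSherry, F., Nissim, K., and Smith, A. (2006). Calibrating noise to sensitivity in private data analysis. *TCC*.

Ghazi, B., Kamath, P., Kumar, R., Manurangsi, P., Meka, R., and Zhang, C. (2023). User-level differential privacy with few examples per user. *NeurIPS*.

Gu, J. and Cai, T. T. (2026). Learning sparse support under differential privacy: Adaptive algorithms and minimax limits. arXiv:2610.05867.

Johnson, W. B. and Lindenstrauss, J. (1984). Extensions of Lipschitz mappings into a Hilbert space. *Contemporary Mathematics*, 26:189–206.

Kasiviswanathan, S. P., Nissim, K., Raskhodnikova, S., and Smith, A. (2013). Analyzing graphs with node differential privacy. *TCC*.

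Mahloujifar, S., Melis, L., and Chaudhuri, K. (2025). Auditing $f$-differential privacy in one run. *ICML*.

McShane, E. J. (1934). Extension of range of functions. *Bulletin of the American Mathematical Society*, 40:837–842.

Raskhodnikova, S. and Smith, A. (2016). Lipschitz extensions for node-private graph statistics and the generalized exponential mechanism. *FOCS*.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics*, 8:171–176.

Steinke, T., Nasr, M., and Jagielski, M. (2023). Privacy auditing with one (1) training run. *NeurIPS*.

Tsfadia, E., Cohen, E., Kaplan, H., Mansour, Y., and Stemmer, U. (2022). FriendlyCore: Practical differentially private aggregation. *ICML*.

Tzamos, C., Vlatakis-Gkaragkounis, E.-V., and Zadik, I. (2020). Optimal private median estimation under minimal distributional assumptions. *NeurIPS*.

Wang, W. and Shen, T. (2026). NetPTR: Optimal differentially private spectral community detection on sparse networks. arXiv:2606.26145.
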